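\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Tr}{\mathop{\mathrm{Tr}}}
\newcommand{\Eu}{\mathcal{D}}

\begin{document}
\title[Gap probabilities for products of Ginibre matrices]
{\bf A short derivation of Strahov's equations for products of Ginibre random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Strahov \cite{Strahov} showed that the hard edge gap probabilities for the squared singular values of a product of $M$ complex Ginibre matrices are governed by a Hamiltonian system of isomonodromic type, in which the times are the endpoints of the gap $J$. We give a simpler proof, for every $M$ and every finite union of bounded intervals $J$. The main step is to dilate $J$ and the spatial variable together in a linear integral equation. Uniqueness of its solution then gives, in one identity, the part of the system that is specific to this kernel. Neither commutators with differential operators nor a Riemann--Hilbert problem are needed. The involution of the Hamiltonians and the isomonodromy equation both follow from one partial fraction expansion.
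\end{abstract}
\maketitle

\section{Introduction}
Gap probabilities of determinantal point processes are Fredholm determinants. Since the work of Jimbo, Miwa, M\^ori and Sato \cite{JMMS} on the sine kernel, many such determinants have been described by non-linear differential equations in the endpoints of the gap. For the smallest singular values of one complex Ginibre matrix the relevant kernel is the Bessel kernel, and the equations are due to Tracy and Widom \cite{TWBessel}.

For a product of $M$ independent Ginibre matrices, the determinantal structure was found by Akemann, Ipsen and Kieburg \cite{AIK}, and the hard edge kernel $K_M$ by Kuijlaars and Zhang \cite{KZ}. Strahov \cite{Strahov} associated a system of partial differential equations with the determinant of $K_M$ on a union of intervals $J$. He showed that the system is Hamiltonian and isomonodromic, and expressed the gap probability of $(0,s)$ through its solution. For $M=2$ and $J=(0,s)$, Witte and Forrester \cite{WF} reduced the system to one equation of order four.

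Results of this kind are usually proved in one of two ways. Strahov follows the commutator method of Tracy and Widom \cite{TW}, as do Zhang \cite{Zhang} and Mangazeev and Forrester \cite{MF} in their extensions of his work. This method rests on computing the kernel of $[z\frac{d}{dz},(1-K_M)^{-1}]$, to which every endpoint contributes a delta function, and applying it to each of the functions that make up $K_M$. The second method was developed for related kernels by Palmer \cite{Palmer}, Harnad and Its \cite{HI}, and Borodin and Deift \cite{BD}. It requires a matrix Riemann--Hilbert problem, a local analysis at each singular point, and Liouville's theorem.

The aim of this paper is to prove Strahov's results with neither tool. The kernel $K_M$ is built from a vector $\phi$ that satisfies $z\phi'=(C_0+zE)\phi$ with constant matrices $C_0$, $E$, and from a solution of the adjoint system. The unknown is $Q=(1-K_M)^{-1}\phi$. Both methods above find the derivative of $Q$ in $z$ at fixed $J$. We instead dilate $z$ and $J$ together, which produces no boundary terms. If $\Eu$ is the generator of this dilation, a three-line computation gives
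$$
(1-K_M)(\Eu Q-zEQ)=C\phi,\qquad\mbox{and hence}\qquad \Eu Q=(C+zE)Q,
$$
where the matrix $C$ does not depend on $z$. The four long families of equations in Strahov's system are this relation and its transpose, evaluated at an endpoint. The remaining equations hold for any integrable kernel and take a line each.

The statements we prove are Strahov's, and the proof borrows several ideas. Applying an operator to a linear integral equation and appealing to uniqueness is the direct linearization argument of Fokas and Ablowitz \cite{FA}. That a shift or a dilation changes kernels of this type by a term of rank one is used in \cite{TWBessel, Strahov}, and systematically by Krajenbrink \cite{Krajenbrink} and Bothner \cite{Bothner}. In \cite[Proposition 4.6]{Strahov} a dilation formula for the resolvent is a consequence of the commutator calculation; here dilation replaces that calculation. The formulas for moving a single endpoint and for the resolvent kernel, which we reprove, go back to \cite{JMMS, IIKS, TW}. Obtaining Hamiltonians as spectral invariants of a Lax matrix is also standard, see \cite{HTW, HI}.

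Section \ref{SectionProcess} recalls the limiting process, and Section \ref{SectionResults} states the results. The proofs are in Section \ref{SectionProofs}, where Proposition \ref{PropKey} is the main step. Section \ref{SectionConclusions} is a brief summary.

\section{The hard edge process for products of Ginibre matrices}\label{SectionProcess}
Fix $M\geq 1$ and integers $\nu_1,\ldots,\nu_M\geq 0$. Put $\nu_0=0$ and $\vartheta=z\frac{d}{dz}$. We need two Meijer $G$-functions,
\begin{align*}
f(z)&=G^{1,0}_{0,M+1}(z\,|-\nu_0,\ldots,-\nu_M)
=\frac{1}{2\pi i}\int\frac{\Gamma(-\sigma)\,z^\sigma}{\prod_{j=1}^M\Gamma(1+\nu_j+\sigma)}\,d\sigma,\\
g(z)&=G^{M,0}_{0,M+1}(z\,|\,\nu_1,\ldots,\nu_M,\nu_0)
=\frac{1}{2\pi i}\int\frac{\prod_{j=1}^M\Gamma(\nu_j-\sigma)\,z^\sigma}{\Gamma(1+\sigma)}\,d\sigma.
\end{align*}
The contour begins and ends at $+\infty$ and runs clockwise around $[0,\infty)$. By \cite[(16.21.1)]{NIST},
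\begin{equation}\label{ScalarODE}
\prod_{j=0}^M(\vartheta+\nu_j)f=-zf,\qquad \prod_{j=0}^M(\vartheta-\nu_j)g=(-1)^Mzg.
\end{equation}
Summing the residues at $\sigma=0,1,2,\ldots$ shows that $f$ is entire, and that $g$ is a polynomial in $\log z$ of degree less than $M$ with entire coefficients. In particular, for each $n\geq0$,
\begin{equation}\label{Growth}
\vartheta^nf=O(1),\quad \vartheta^ng=O(\ell(z))\quad (z\to0),\qquad \ell(z):=(1+|\log z|)^{M-1}.
\end{equation}

Define $\alpha_0,\ldots,\alpha_M$ by $\prod_{j=1}^M(\lambda-\nu_j)=\sum_{j=0}^M\alpha_j\lambda^j$, and put $\alpha_{-1}=0$. In terms of elementary symmetric polynomials,
$\alpha_{j-1}=(-1)^{M+1-j}e_{M+1-j}(\nu_0,\ldots,\nu_M)$. Let $\phi$ be the \textit{column} and $\psi$ the \textit{row} with entries
$$
\phi_j=(-1)^{M+1-j}\vartheta^jf,\qquad \psi_j=\sum_{i=0}^{M-j}\alpha_{i+j}\vartheta^ig,\qquad 0\leq j\leq M.
$$

\begin{thm}[\cite{AIK}, {\cite[Section 5]{KZ}}]\label{TheoremKZ}
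Let $X(1),\ldots,X(M)$ be independent matrices with independent standard complex Gaussian entries, where $X(j)$ has size $(N+\nu_j)\times(N+\nu_{j-1})$. The squared singular values of $X(M)\cdots X(1)$, multiplied by $N$, form a determinantal process. As $N\to\infty$, its kernel converges locally uniformly on $(0,\infty)^2$ to
\begin{equation}\label{Kernel}
K_M(z,w)=\frac{\psi(w)\phi(z)}{z-w}.
\end{equation}
\end{thm}

Thus the Fredholm determinants of $K_M$ are gap probabilities. We use this only to show that they do not vanish, which is taken as an assumption in \cite{Strahov}.

\section{Main results}\label{SectionResults}
Propositions \ref{PropPDE}--\ref{PropInterval} below are Propositions 3.3--3.7 and 3.9 of \cite{Strahov}, with two signs corrected as explained in the remarks.

\subsection{Notation}
Let $0\leq a_1<\ldots<a_{2m}$ and $J=\bigcup_{j=1}^m(a_{2j-1},a_{2j})$, and write $\partial_k=\partial/\partial a_k$. The indices $k,l$ run over the positive endpoints. So if $a_1=0$, this endpoint stays fixed and the index $1$ is omitted, as is done in \cite{Strahov} for $J=(0,s)$.

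Let $\tau=\det(1-K_M)_{L^2(J)}$. For functions on $(0,\infty)$ that are square integrable on $J$, set
$$
Tu(z)=u(z)-\int_JK_M(z,w)u(w)\,dw,\qquad T'u(z)=u(z)-\int_JK_M(w,z)u(w)\,dw.
$$
These operators act on vectors entry by entry. By Proposition \ref{PropFredholm}, they are invertible and $\tau>0$. Define a column $Q$, a row $P$ and a matrix $V$ by
$$
TQ=\phi,\qquad T'P=\psi,\qquad V=\int_J\phi(z)P(z)\,dz.
$$
Put $\epsilon_l=1$ for odd $l$ and $\epsilon_l=\sqrt{-1}$ for even $l$. Strahov's variables are
\begin{equation}\label{Variables}
\begin{gathered}
x^{(l)}=\epsilon_lQ(a_l),\qquad y^{(l)}=\epsilon_lP(a_l),\\
\xi_j=(-1)^MV_{0,j}+\alpha_{j-1},\qquad \eta_j=(-1)^MV_{j,M},\qquad 0\leq j\leq M.
\end{gathered}
\end{equation}
Let $E$ be the matrix of size $M+1$ whose only non-zero entry is $E_{M,0}=(-1)^{M+1}$, and let
$$
C=\begin{pmatrix}
-\eta_0&-1&&\\
\vdots&&\ddots&\\
-\eta_{M-1}&&&-1\\
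\xi_0-\eta_M&\xi_1&\cdots&\xi_M
\end{pmatrix},\qquad
\begin{aligned}
A^{(l)}&=x^{(l)}y^{(l)},\\
B_l&=C+a_lE+\sum_{k\neq l}\frac{a_kA^{(k)}}{a_l-a_k}.
\end{aligned}
$$

\subsection{The system of partial differential equations}
\begin{prop}\label{PropPDE}
For $k\neq l$ and $0\leq j\leq M$, the variables (\ref{Variables}) satisfy
\begin{align}
\partial_kx^{(l)}&=-\frac{A^{(k)}x^{(l)}}{a_l-a_k},&
\partial_ky^{(l)}&=\frac{y^{(l)}A^{(k)}}{a_l-a_k},\label{PDE1}\\
a_l\partial_lx^{(l)}&=B_lx^{(l)},&
a_l\partial_ly^{(l)}&=-y^{(l)}B_l,\label{PDE2}\\
\partial_l\xi_j&=(-1)^{M+1}x_0^{(l)}y_j^{(l)},&
\partial_l\eta_j&=(-1)^{M+1}x_j^{(l)}y_M^{(l)}.\label{PDE3}
\end{align}
\end{prop}
\noindent\textbf{Remarks.}\\
a) Entry by entry, these six equations are parts (a)--(f) of \cite[Proposition 3.3]{Strahov}. The case distinctions made there come from
\begin{align*}
\bigl((C+zE)x\bigr)_j&=\begin{cases}-\eta_jx_0-x_{j+1},&j<M,\\ -\eta_Mx_0+(-1)^{M+1}zx_0+\sum_i\xi_ix_i,&j=M,\end{cases}\\
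-\bigl(y(C+zE)\bigr)_j&=\begin{cases}-\xi_jy_M+y_{j-1},&j>0,\\ -\xi_0y_M+(-1)^Mzy_M+\sum_i\eta_iy_i,&j=0.\end{cases}
\end{align*}
b) The convention for $a_1=0$ is needed because $\psi$ is unbounded at the origin when two of $\nu_1,\ldots,\nu_M$ vanish. If $\psi(0)$ is finite, then (\ref{QPFormulas}) and (\ref{Resolvent}) below show that all variables are continuous up to $a_1=0$, and the equations carrying the index $1$ hold there as limits.

\subsection{Hamiltonian structure}
Now regard $x_j^{(l)},y_j^{(l)},\xi_j,\eta_j$ as independent coordinates. Let the non-zero Poisson brackets among them be determined by
\begin{equation}\label{Bracket}
\{x_j^{(l)},y_j^{(l)}\}=\frac{1}{a_l},\qquad \{\xi_j,\eta_j\}=(-1)^M.
\end{equation}
Define $H_l=y^{(l)}B_lx^{(l)}=\Tr(B_lA^{(l)})$, that is,
\begin{equation}\label{Hamiltonian}
\begin{split}
H_l={}&-x_0^{(l)}\sum_{j=0}^M\eta_jy_j^{(l)}+y_M^{(l)}\sum_{j=0}^M\xi_jx_j^{(l)}-\sum_{j=0}^{M-1}x_{j+1}^{(l)}y_j^{(l)}\\
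&+(-1)^{M+1}a_lx_0^{(l)}y_M^{(l)}+\sum_{k\neq l}\frac{a_k}{a_l-a_k}\bigl(y^{(l)}x^{(k)}\bigr)\bigl(y^{(k)}x^{(l)}\bigr).
\end{split}
\end{equation}
\begin{prop}\label{PropHamilton}
The system (\ref{PDE1})--(\ref{PDE3}) coincides with Hamilton's equations $\partial_lq=\{q,H_l\}$, where $q$ runs over the coordinates. On the solution (\ref{Variables}),
\begin{equation}\label{Tau}
H_l=a_l\partial_l\log\tau.
\end{equation}
\end{prop}
\begin{prop}\label{PropInvolution}
For all $k$ and $l$ we have $\{H_k,H_l\}=0$ identically on the phase space.
\end{prop}
\noindent\textbf{Remark.} Formula (\ref{Hamiltonian}) is the one given in \cite{Strahov}, where it is identified with $-a_l\partial_l\log\tau$. The correct sign is that of (\ref{Tau}), in agreement with \cite{WF, Zhang}.

\subsection{Isomonodromic deformations}
\begin{prop}\label{PropSchlesinger}
\textbf{(A)} The system (\ref{PDE1})--(\ref{PDE3}) implies, for $k\neq l$,
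\begin{equation}\label{Schlesinger}
\partial_lA^{(k)}=\frac{[A^{(k)},A^{(l)}]}{a_k-a_l},\qquad a_l\partial_lA^{(l)}=[B_l,A^{(l)}],\qquad \partial_lC=[E,A^{(l)}].
\end{equation}
\textbf{(B)} Let $C$ and $A^{(k)}$ be arbitrary differentiable matrix functions of the endpoints, and set
$$
X(z)=E+\frac{C-\sum_kA^{(k)}}{z}+\sum_k\frac{A^{(k)}}{z-a_k},\qquad \Theta_l(z)=-\frac{A^{(l)}}{z-a_l}.
$$
Then (\ref{Schlesinger}) is equivalent to
\begin{equation}\label{Isomonodromy}
\partial_lX=\partial_z\Theta_l+[\Theta_l,X].
\end{equation}
\end{prop}
\noindent\textbf{Remark.} Equation (\ref{Isomonodromy}) is the isomonodromy deformation equation \cite{JMMS, JMU} of the linear system $\partial_z\Psi=X\Psi$, $\partial_l\Psi=\Theta_l\Psi$. Proposition \ref{PropKey} shows that $\Psi=Q$ solves this system.

\subsection{The interval $J=(0,s)$}
Write $x=x^{(2)}$, $y=y^{(2)}$ and $F_M(s)=\tau$. A prime denotes $d/ds$.
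\begin{prop}\label{PropInterval}
\textbf{(A)} The variables (\ref{Variables}) solve the ordinary differential equations
\begin{equation}\label{ODE}
\begin{aligned}
sx'&=(C+sE)x,&\qquad sy'&=-y(C+sE),\\
\xi_j'&=(-1)^{M+1}x_0y_j,&\qquad \eta_j'&=(-1)^{M+1}x_jy_M.
\end{aligned}
\end{equation}
As $s\to0$, they satisfy the initial conditions
\begin{equation}\label{Initial}
x(s)\to\sqrt{-1}\,\phi(0),\quad y(s)-\sqrt{-1}\,\psi(s)\to0,\quad \xi_j(s)\to\alpha_{j-1},\quad \eta_j(s)\to0.
\end{equation}
\textbf{(B)} In terms of this solution,
\begin{equation}\label{Gap}
F_M(s)=\exp\left((-1)^{M+1}\int_0^s\log\left(\frac st\right)x_0(t)y_M(t)\,dt\right).
\end{equation}
\end{prop}
\noindent\textbf{Remarks.}\\
a) Whenever $\psi(0)$ is finite, the condition on $y$ reads $y(0)=\sqrt{-1}\,\psi(0)$.\\
b) In \cite{Strahov} the sign in (\ref{Gap}) is printed as $(-1)^M$. The correction is due to Witte and Forrester \cite{WF}. As a check, take $M=1$ and $\nu_1=0$. Then $x_0(0)y_1(0)=-1$, and $F_1(s)=1-s+O(s^2)$ because $K_1(0,0)=1$.

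\section{Proofs}\label{SectionProofs}
The first subsection collects facts about the kernel and justifies the differentiations. The derivation itself is in Sections \ref{SubsectionKey}--\ref{SubsectionInterval}.

\subsection{The kernel and its Fredholm determinant}
Let $C_0$ be the matrix $C$ with $\xi_j=\alpha_{j-1}$ and $\eta_j=0$. By (\ref{Variables}),
\begin{equation}\label{CFormula}
C=C_0+VE-EV.
\end{equation}
Formula (\ref{Dilation}) in the next proposition is due to Kuijlaars and Zhang \cite{KZ}. We include their argument in matrix form.
\begin{prop}\label{PropLinear}
We have
\begin{equation}\label{Linear}
\vartheta\phi=(C_0+zE)\phi,\qquad \vartheta\psi=-\psi(C_0+zE),
\end{equation}
and, for $t,z,w>0$,
\begin{equation}\label{Dilation}
tK_M(tz,tw)=\int_0^t\psi(rw)E\phi(rz)\,dr=\int_0^tf(rz)g(rw)\,dr.
\end{equation}
\end{prop}
\begin{proof}
Note that $\phi_0=(-1)^{M+1}f$ and $\psi_M=g$. The definitions give $\vartheta\phi_j=-\phi_{j+1}$ for $j<M$, and $\vartheta\psi_j=\psi_{j-1}-\alpha_{j-1}\psi_M$ for $j>0$. Equations (\ref{ScalarODE}) say that $\vartheta\phi_M=zf+\sum_{j=0}^M\alpha_{j-1}\phi_j$ and $\vartheta\psi_0=(-1)^Mzg$. This is (\ref{Linear}), and it implies
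$$
\frac{d}{dr}\,\psi(rw)\phi(rz)=(z-w)\,\psi(rw)E\phi(rz).
$$
Formula (\ref{Dilation}) follows by integration once we know that $\psi(rw)\phi(rz)\to0$ as $r\to0$. The terms with $j\geq1$ tend to zero by (\ref{Growth}), since $\phi_j(z)=O(z)$. The function $\psi_0=\prod_{j=1}^M(\vartheta-\nu_j)g$ is given by the integral for $g$ with each $\Gamma(\nu_j-\sigma)$ replaced by $-\Gamma(\nu_j+1-\sigma)$. This integrand has no pole at $\sigma=0$, so $\psi_0(z)=O(z\ell(z))$, and the term with $j=0$ tends to zero too.
\end{proof}

\begin{prop}\label{PropFredholm}
We have $\tau>0$, and $T$, $T'$ are invertible. With $R(\cdot,w)=T^{-1}K_M(\cdot,w)$,
\begin{gather}
Q(z)=\phi(z)+\int_JR(z,w)\phi(w)\,dw,\qquad P(w)=\psi(w)+\int_J\psi(z)R(z,w)\,dz,\label{QPFormulas}\\
\partial_k\log\tau=(-1)^{k+1}R(a_k,a_k).\label{Jacobi}
\end{gather}
The functions $R$, $Q$, $P$ are smooth in $z,w>0$ and in the positive endpoints. The functions $Q$, $P$ and their derivatives under $\vartheta$ and $\partial_k$ are $O(\ell(z))$ as $z\to0$, locally uniformly in the endpoints.
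\end{prop}
\begin{proof}
Put $f_z(r)=f(rz)$, $g_z(r)=g(rz)$ and $\langle u,v\rangle=\int_0^1uv\,dr$. By the form of $f$ and $g$, the maps $z\mapsto f_z$ and $z\mapsto g_z$ from $(0,\infty)$ to $L^2(0,1)$ are real-analytic, and they obey (\ref{Growth}) in norm. By (\ref{Dilation}), $K_M(z,w)=\langle f_z,g_w\rangle$. Hence $T=1-\mathcal F\mathcal G$, where $\mathcal Fh(z)=\langle f_z,h\rangle$ and $\mathcal Gu=\int_Jg_wu(w)\,dw$ are Hilbert--Schmidt operators between $L^2(0,1)$ and $L^2(J)$. Therefore $\tau=\det(1-L)$, where
$$
L=\mathcal G\mathcal F=\int_J\langle f_w,\cdot\,\rangle\,g_w\,dw,\qquad \partial_kL=(-1)^k\langle f_{a_k},\cdot\,\rangle\,g_{a_k}.
$$
The integral converges in trace norm and is real-analytic in the positive endpoints.

In particular, $F_M$ is real-analytic on $(0,\infty)$ and $F_M(0+)=1$. A gap probability is non-negative and cannot increase when the gap grows. So a zero of $F_M$ would make it vanish on a half-line, hence everywhere. Thus $\tau\geq F_M(a_{2m})>0$.

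It follows that $T^{-1}=1+\mathcal F(1-L)^{-1}\mathcal G$, that the transposed formula inverts $T'$, and that
\begin{equation}\label{Resolvent}
R(z,w)=\langle f_z,(1-L)^{-1}g_w\rangle.
\end{equation}
This gives (\ref{QPFormulas}), the smoothness and the bounds. Equation (\ref{Jacobi}) is Jacobi's formula $\partial_k\log\tau=-\Tr\bigl((1-L)^{-1}\partial_kL\bigr)$.
\end{proof}
Since all powers of $\ell$ are integrable at $0$, we may differentiate the integrals below under the integral sign, also when $a_1=0$. Note also that (\ref{QPFormulas}) gives
$$
V=\int_J\phi P\,dz=\int_JQ\psi\,dz.
$$

\subsection{The main step and the proof of Proposition \ref{PropPDE}}\label{SubsectionKey}
Let $\Eu=z\partial_z+\sum_ka_k\partial_k$. In $\partial_kQ$ and $\partial_kP$ the variable $z$ is held fixed.
\begin{prop}\label{PropKey}
For all $z>0$,
\begin{gather}
\Eu Q=(C+zE)Q,\qquad \Eu P=-P(C+zE),\label{Key1}\\
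(z-a_k)\partial_kQ=-A^{(k)}Q,\qquad (z-a_k)\partial_kP=PA^{(k)},\qquad \partial_kV=-A^{(k)}.\label{Key2}
\end{gather}
\end{prop}
\begin{proof}
We use two rules, valid for a scalar or column function $u$. First, since $T$ is injective and acts entry by entry,
\begin{equation}\label{Rule1}
Tu=S\phi\ \mbox{ with $S$ independent of $z$}\quad\Longrightarrow\quad u=SQ.
\end{equation}
Second, since $(z-w)K_M(z,w)=\psi(w)\phi(z)$, for every constant $c$ we have
\begin{equation}\label{Rule2}
T\bigl((z-c)u\bigr)=(z-c)Tu+\Bigl(\int_Ju\psi\Bigr)\phi.
\end{equation}

\textit{Moving all endpoints.} Write the equation $TQ=\phi$ for the set $tJ$ at the point $tz$, and rescale the variable of integration:
$$
Q(tz;tJ)-\int_JtK_M(tz,tw)\,Q(tw;tJ)\,dw=\phi(tz).
$$
The domain of integration does not depend on $t$. Differentiating at $t=1$ with the help of (\ref{Linear}) and (\ref{Dilation}), we get
$$
T(\Eu Q)=(C_0+zE+VE)\phi.
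$$
By (\ref{Rule2}), $T(zEQ)=(zE+EV)\phi$. Subtracting and using (\ref{CFormula}) gives $T(\Eu Q-zEQ)=C\phi$. By (\ref{Rule1}), this is the first equation in (\ref{Key1}).

\textit{Moving one endpoint.} Differentiating $TQ=\phi$ in $a_k$ gives $T\partial_kQ=(-1)^kK_M(\cdot,a_k)Q(a_k)$, that is,
\begin{equation}\label{OneEndpoint}
\partial_kQ(z)=(-1)^kR(z,a_k)Q(a_k).
\end{equation}
Hence, by $V=\int_JQ\psi$ and (\ref{QPFormulas}),
$$
\partial_kV=(-1)^kQ(a_k)\Bigl(\psi(a_k)+\int_J\psi(z)R(z,a_k)\,dz\Bigr)=(-1)^kQ(a_k)P(a_k)=-A^{(k)}.
$$
For $u=R(\cdot,w)$ and $c=w$, the right-hand side of (\ref{Rule2}) equals $P(w)\phi$, again by (\ref{QPFormulas}). So (\ref{Rule1}) gives
\begin{equation}\label{IIKSFormula}
(z-w)R(z,w)=P(w)Q(z).
\end{equation}
Together with (\ref{OneEndpoint}), this is the first equation in (\ref{Key2}).

\textit{Transposing.} The computations above did not use the particular entries of $C_0$ and $E$. The substitution
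$$
(\phi,\psi,C_0,E)\mapsto(\psi^{\mathsf t},-\phi^{\mathsf t},-C_0^{\mathsf t},-E^{\mathsf t})
$$
turns $K_M(z,w)$ into $K_M(w,z)$, and preserves (\ref{Linear}) and the first equality in (\ref{Dilation}). It exchanges $T$ with $T'$ and, with $C$ given by (\ref{CFormula}), sends $(Q,P,V,A^{(k)},C)$ to $(P^{\mathsf t},-Q^{\mathsf t},-V^{\mathsf t},-A^{(k)\mathsf t},-C^{\mathsf t})$. So it turns the two equations for $Q$ into those for $P$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropPDE}]
At $z=a_l$, the first two equations in (\ref{Key2}) are (\ref{PDE1}). Row $0$ and column $M$ of the third are (\ref{PDE3}). By the chain rule, (\ref{Key1}) at $z=a_l$ reads
$$
\sum_ka_k\partial_kx^{(l)}=(C+a_lE)x^{(l)},\qquad \sum_ka_k\partial_ky^{(l)}=-y^{(l)}(C+a_lE).
$$
Subtracting the terms with $k\neq l$, which are known from (\ref{PDE1}), leaves (\ref{PDE2}).
\end{proof}

\subsection{Proof of Proposition \ref{PropHamilton}}
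The matrix $B_l$ does not contain $x^{(l)}$ or $y^{(l)}$. So the gradients of $H_l=y^{(l)}B_lx^{(l)}$ in $y^{(l)}$ and $x^{(l)}$ are $B_lx^{(l)}$ and $y^{(l)}B_l$, and Hamilton's equations for this pair are (\ref{PDE2}). For $k\neq l$, the pair $x^{(k)},y^{(k)}$ occurs only in the term $\frac{a_k}{a_l-a_k}y^{(k)}A^{(l)}x^{(k)}$. The bracket (\ref{Bracket}) cancels the factor $a_k$, and we obtain (\ref{PDE1}) with $k$ and $l$ interchanged. The pair $\xi_j,\eta_j$ occurs only in the first two terms of (\ref{Hamiltonian}), which give (\ref{PDE3}).

By (\ref{IIKSFormula}), $P(a_l)Q(a_l)=0$ and $R(a_l,a_l)=P(a_l)(\partial_zQ)(a_l)$. By (\ref{OneEndpoint}), $(\partial_lQ)(a_l)$ is a multiple of $Q(a_l)$, so $P(a_l)$ annihilates it. Therefore
$$
y^{(l)}\partial_lx^{(l)}=\epsilon_l^2\,P(a_l)(\partial_zQ+\partial_lQ)(a_l)=(-1)^{l+1}R(a_l,a_l)=\partial_l\log\tau.
$$
Multiplying by $a_l$ and using (\ref{PDE2}), we obtain (\ref{Tau}).\qed

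\subsection{Proof of Propositions \ref{PropInvolution} and \ref{PropSchlesinger}}
The first two equations in (\ref{Schlesinger}) follow from (\ref{PDE1}), (\ref{PDE2}) and the product rule. By (\ref{PDE3}), the entries $\xi_j$ of $C$ contribute $EA^{(l)}$ to $\partial_lC$, and the entries $-\eta_j$ contribute $-A^{(l)}E$. This proves Proposition \ref{PropSchlesinger}(A).

Now put
$$
B(z)=zX(z)=C+zE+\sum_k\frac{a_kA^{(k)}}{z-a_k},
$$
so that $B(z)=\frac{a_lA^{(l)}}{z-a_l}+B_l+O(z-a_l)$ near $a_l$. The function $[B(z),A^{(l)}]/(z-a_l)$ is bounded at infinity. Its poles are simple, because $[A^{(l)},A^{(l)}]=0$. Its partial fraction expansion is therefore
\begin{equation}\label{PartialFractions}
\frac{[B(z),A^{(l)}]}{z-a_l}=[E,A^{(l)}]+\frac{[B_l,A^{(l)}]}{z-a_l}+\sum_{k\neq l}\frac{a_k}{z-a_k}\,\frac{[A^{(k)},A^{(l)}]}{a_k-a_l}.
\end{equation}
The left-hand side equals $z[\Theta_l,X]$, while
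$$
z(\partial_lX-\partial_z\Theta_l)=\partial_lC+\sum_k\frac{a_k\,\partial_lA^{(k)}}{z-a_k}.
$$
Comparing coefficients shows that (\ref{Isomonodromy}) is equivalent to (\ref{Schlesinger}). This is Proposition \ref{PropSchlesinger}(B).

The proof of (A) used only the product rule. So, by Proposition \ref{PropHamilton}, equations (\ref{Schlesinger}) hold identically on the phase space when $\partial_l$ is replaced by the derivation $\{\cdot,H_l\}$. Then (\ref{PartialFractions}) says that
$$
\{B(z),H_l\}=\frac{[B(z),A^{(l)}]}{z-a_l},\qquad\mbox{and hence}\qquad \{\Tr B(z)^2,H_l\}=0.
$$
The residue of $\Tr B(z)^2$ at $a_k$ is $2a_k\Tr(B_kA^{(k)})=2a_kH_k$. Proposition \ref{PropInvolution} follows.\qed

\subsection{Proof of Proposition \ref{PropInterval}}\label{SubsectionInterval}
Equations (\ref{ODE}) are (\ref{PDE2}) and (\ref{PDE3}) for the single positive endpoint $s$. Write $H=H_2$, so that $H=s(\log F_M)'=-sR(s,s)$ by (\ref{Tau}) and (\ref{Jacobi}).

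As $s\to0$ we have $L\to0$. So (\ref{Resolvent}) gives $R(z,w)=O(\ell(w))$ uniformly for $0<z,w\leq s$ and small $s$. By (\ref{QPFormulas}), the quantities $Q(s)-\phi(s)$, $P(s)-\psi(s)$, $V$ and $H$ are then all $O(s\ell(s)^2)$. This proves (\ref{Initial}), and shows that $H(0+)=0$.

Since $\{H,H\}=0$, the derivative of $H$ along the solution equals its explicit derivative in $s$, which is $(-1)^{M+1}x_0y_M$ by (\ref{Hamiltonian}). Using $F_M(0+)=1$, we get
$$
\log F_M(s)=(-1)^{M+1}\int_0^s\frac{dr}{r}\int_0^rx_0(t)y_M(t)\,dt.
$$
As $x_0(t)y_M(t)=O(\ell(t))$, we may interchange the integrations, and (\ref{Gap}) follows.\qed

\section{Conclusions}\label{SectionConclusions}
Strahov's system records how the solution of one linear integral equation responds to two motions of the gap. Moving one endpoint gives the equations shared by all integrable kernels. Dilating the whole gap gives the linear system for $\phi$ again, with $C_0$ replaced by $C_0+[V,E]$. The longest equations of the system are the difference between these two motions. The Hamiltonian form is then read off from the bilinear expression $y^{(l)}B_lx^{(l)}$, and the involution and isomonodromy properties from the expansion (\ref{PartialFractions}).

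The Meijer $G$-functions enter only through Propositions \ref{PropLinear} and \ref{PropFredholm}. Proposition \ref{PropKey} therefore holds for any kernel of the form (\ref{Kernel}) with the properties stated there, whatever the matrices $C_0$ and $E$ may be.

\end{document}
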